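\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\prof}{\noindent\textsl{Proof:}\ }
\def\qed{\hfill\nobreak\hbox{$\blacksquare$}\par\medbreak}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\up}{\ket{{\uparrow}}}
\newcommand{\dn}{\ket{{\downarrow}}}

\begin{document}

\begin{center}
{\LARGE\bf Universal quantum computation with spin chains\\[2mm]
based on the super-Yangian $Y(\gl(m|n))$}
\end{center}
\begin{center}
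Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
\noindent We prove a dichotomy for the time evolution of uniform $\gl(m|n)$-invariant spin chains. If $m\ge2$ or $n\ge2$, any quantum circuit can be simulated by letting a product state evolve for a polynomial time and then measuring single sites in adaptively chosen bases. This covers the spin-$\frac12$ Heisenberg chain and the supersymmetric t-J model. It also holds for the XXZ chain with nonzero anisotropy. Hence the multi-point correlation functions of these integrable models after a quench have no polynomial-time formula, unless $\mathsf{BPP}=\mathsf{BQP}$. With non-adaptive measurements, the same chains sample from a distribution that is conjectured to be classically hard. In the remaining case $\gl(1|1)$, all these experiments can be simulated classically.
\end{abstract}

\section{Introduction}

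A main purpose of the algebraic Bethe ansatz is to compute correlation functions. One first constructs Bethe vectors, then finds determinant formulas for their scalar products and form factors \cite{Sl,KMT}, and finally sums over intermediate states. For the super-Yangians $Y(\gl(2|1))$ and $Y(\gl(1|2))$, explicit Bethe vectors were given by Pakuliak, Ragoucy and Slavnov \cite{PRS}, with the t-J model among the intended applications. Determinants for scalar products and form factors of $\gl(2|1)$ models followed \cite{H1,H2}, as did action formulas for all $\gl(m|n)$ \cite{H3}.

In real time, the last step leaves exponentially many terms. It is natural to ask whether integrability can always reduce them to an expression that is easy to evaluate. For free fermions such a reduction is known, even with arbitrary product states as initial data \cite{Brod}.

On the other side, many time evolutions are known to be as powerful as a quantum computer. The constructions use specially designed interactions \cite{VC,NW}, impurities \cite{Imp}, or graphs and couplings that depend on the computation \cite{CGW,BHST,TGLS}. Closest to our setting are two results. Aaronson, Bouland, Kuperberg and Mehraban showed that factorized scattering of distinguishable particles is hard to simulate when measurements are inserted between the collisions \cite{ABKM}. Stephen, Ho, Wei, Raussendorf and Verresen showed that a dual-unitary kicked Ising circuit prepares universal resources for measurement-based computation \cite{SHWRV}. We know of no such result for the uniform, time-independent Heisenberg chain.

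Here we treat all the fundamental $\gl(m|n)$-invariant chains. Except for $\gl(1|1)$, each of them turns a product state into a universal resource. Nothing is done to the chain while it evolves, and the computation enters only through the bases in which the sites are measured at the end. A determinant, a Pfaffian or any other efficient formula for the overlaps $\bra{\Psi'}e^{-itH}\ket{\Psi}$ of product states would therefore simulate every quantum computer. The statement concerns correlation functions with a growing number of points. It does not exclude efficient formulas for two-point functions, and our polynomial bounds are far too large for an experiment.

The proof uses the scattering of wave packets, as in the work of Childs, Gosset and Webb \cite{CGW}. On a uniform line, however, two packets meet at most once and merely acquire a phase. We use the fact that magnons of momenta $3\pi/4$ and $\pi/4$ have the same velocity, while their scattering factor is $i$ for every nonzero anisotropy. Small changes of the momenta then rearrange packets of these two types in any prescribed order. Some packets count, modulo $2$ or $4$, the magnons in the packets they cross. For a suitable rearrangement, reading these counters leaves the other packets in a state that encodes an arbitrary graph.

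Section \ref{S-models} defines the models and states the results. In section \ref{S-scat} we use Bethe vectors to compute the evolution of a product of spin helices. Section \ref{S-meas} shows how to measure a packet one spin at a time. Universality is proved in section \ref{S-graph}. Section \ref{S-corr} deals with correlation functions and with the free fermion case.

\section{$\gl(m|n)$-invariant chains}\label{S-models}

\subsection{Hamiltonians}

Let $m+n\ge2$ and let $e_1,\dots,e_{m+n}$ be an orthonormal basis of $\CC^{m|n}$, with grading $[j]=0$ for $j\le m$ and $[j]=1$ for $j>m$. The graded permutation is $P\,e_j\otimes e_l=(-1)^{[j][l]}e_l\otimes e_j$. The $R$-matrix $1+cP/(u-v)$ defines $Y(\gl(m|n))$, and the corresponding chain with free ends has the Hamiltonian
\begin{equation}
H^{m|n}=\sum_{x=1}^{L-1}(P_{x,x+1}-1).
\end{equation}
We also consider the XXZ chain
\begin{equation}
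H_\Delta=\sum_{x=1}^{L-1}\Bigl(\sigma^+_x\sigma^-_{x+1}+\sigma^-_x\sigma^+_{x+1}+\frac\Delta2(\sigma^z_x\sigma^z_{x+1}-1)\Bigr),
\end{equation}
so that $H_1=H^{2|0}$. The real number $\Delta$ is fixed. In statements about algorithms we assume that its digits can be computed in polynomial time.

We call $H^{1|1}$ and $H_0$ \emph{free}. All the other Hamiltonians in these two families are called \emph{interacting}.

\subsection{Quench experiments}

An \emph{experiment} consists of a length $L$, a time $t$, a product state $\ket\Psi=\bigotimes_x\ket{\psi_x}$ and a measurement of $e^{-itH}\ket\Psi$. The sites are measured in a fixed order, each of them once, in an orthonormal basis of the one-site space. The experiment is \emph{non-adaptive} if the bases are fixed in advance. It is \emph{adaptive} if each basis is computed from the earlier outcomes in classical polynomial time. The output is a classical polynomial-time function of all the outcomes. Distances between distributions are total variation distances.

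The probabilities of the outcomes are the correlation functions
\begin{equation}\label{corr}
\bra\Psi\,\Pi_1(t)\cdots\Pi_L(t)\,\ket\Psi=\bigl|\bra{\Psi'}e^{-itH}\ket\Psi\bigr|^2,
\end{equation}
where $\Pi_x(t)=e^{itH}\ket{\psi'_x}\bra{\psi'_x}e^{-itH}$ and $\ket{\Psi'}=\bigotimes_x\ket{\psi'_x}$. We say that \eqref{corr} is \emph{efficiently computable} if it can be evaluated with absolute error $2^{-q}$ in classical time polynomial in $L$, $t$ and $q$.

Put $\omega=e^{i\pi/4}$. For a simple graph $G=(\cV,\cE)$, let $Q=|\cV|+|\cE|$, and for $g\in\ZZ_8^{\cV\cup\cE}$ define
\begin{equation}\label{pG}
Z_G(g)=\sum_{z\in\{0,1\}^\cV}\ \prod_{v\in\cV}\omega^{g_vz_v}\prod_{e=\{v,v'\}\in\cE}\omega^{g_e(z_v\oplus z_{v'})},
\qquad p_G(g)=\frac{|Z_G(g)|^2}{8^{Q}\,2^{|\cV|}}.
\end{equation}
Thus $Z_G$ is an Ising partition function with imaginary couplings. By orthogonality of characters, $p_G$ is a probability distribution.

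\subsection{Statement of the results}

Quantum circuits are written with Hadamard, $T$ and controlled-NOT gates.

\begin{thm}\label{T-main}
Let $H$ be interacting and let $0<\eta<1$.
\begin{itemize}
\item[(i)] For every quantum circuit $U$ there is an adaptive experiment whose output distribution is within $\eta$ of that obtained by measuring $U\ket{0\cdots0}$ in the computational basis. The length, the time and the initial state depend only on $\eta$ and on the size of $U$.
\item[(ii)] For every graph $G$ there is a non-adaptive experiment whose output distribution is within $\eta$ of $p_G$.
\end{itemize}
In both cases $L$, $t$ and the time needed to construct the experiment are polynomial in $1/\eta$ and in the size of $U$ or $G$.
\end{thm}

Theorem \ref{T-main} is unconditional. To interpret (ii), we recall a conjecture of Bremner, Montanaro and Shepherd \cite[Conjecture 2]{BMS}. It says that, for complete graphs $G$, it is $\#\mathsf P$-hard to approximate $|Z_G(g)|^2$ with relative error $1/4+o(1)$ on a fraction $1/24$ of the couplings $g$.

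\begin{cor}\label{C-main}
Let $H$ be interacting.
\begin{itemize}
\item[(a)] If the correlation functions \eqref{corr} are efficiently computable, then $\mathsf{BPP}=\mathsf{BQP}$.
\item[(b)] Assume the conjecture above. If the non-adaptive experiments can be simulated classically within distance $1/400$, in time polynomial in $L$ and $t$, then the polynomial hierarchy collapses to its third level.
\end{itemize}
\end{cor}

The other half of the dichotomy follows from known techniques \cite{Brod,BGL}. We include a short proof in section \ref{S-corr}.

\begin{prop}\label{P-free}
If $H$ is free, then \eqref{corr} is efficiently computable. Every adaptive experiment can be simulated classically within distance $\eta$, in time polynomial in $L$, $t$ and $\log(1/\eta)$.
\end{prop}

\subsubsection*{Reduction to the XXZ chain and notation}

It is enough to prove theorem \ref{T-main} and corollary \ref{C-main} for $H_\Delta$ with $\Delta>0$. Indeed, our Hamiltonians are real, so complex conjugation of states and bases turns an experiment for $H$ into one for $-H$. Conjugation by $\prod_{x\ \rm even}\sigma_x^z$ sends $H_\Delta$ to $-H_{-\Delta}$. Finally, restrict every site to the span of two basis vectors of the same grade. On this invariant subspace $H^{m|n}$ equals $H_1$ if the grade is even, and $-H_1-2(L-1)$ if it is odd.

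Until section \ref{S-free} we take $H=H_\Delta$ with $\Delta>0$. Positive constants $c$, $C$ and those implied by $O(\cdot)$ depend only on $\Delta$. A down spin is called a magnon.

\section{Bethe vectors and scattering of spin helices}\label{S-scat}

The energy of a magnon and the scattering factor of two magnons are
\begin{equation}
\varepsilon(k)=2\cos k-2\Delta,\qquad S(k,k')=-\frac{D(k',k)}{D(k,k')},\qquad D(k,k')=1+e^{i(k+k')}-2\Delta e^{ik}.
\end{equation}
For real momenta $D(k',k)=e^{i(k+k')}\overline{D(k,k')}$, so $|S|=1$ almost everywhere. The two momenta $k_A=3\pi/4$ and $k_B=\pi/4$ satisfy
\begin{equation}\label{AB}
\varepsilon'(k_A)=\varepsilon'(k_B)=-\sqrt2,\qquad S(k_A,k_A)=-1,\qquad S(k_A,k_B)=i.
\end{equation}

Take $N$ packets, numbered from left to right, each of type $A$ or $B$. Let $j\mapsto j^*$ be a permutation of $\{1,\dots,N\}$, which will give their final order. A \emph{crossing} is a pair $(j,l)$ with $j<l$ and $j^*>l^*$. We assume that
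\begin{equation}\label{assum}
\text{in every crossing $(j,l)$, the packet $j$ has type $A$.}
\end{equation}
Put $s_l=-1$ if $l$ has type $A$, and $s_l=i$ if it has type $B$.

Let $\mu\ge1$, which will be the mean number of magnons in a packet. Let $\Lambda\ge N\mu$ be an even integer, larger than a constant depending on $\Delta$. We set
\begin{equation}\label{param}
w=\Lambda^{20},\qquad t=N\Lambda^{23},\qquad\delta=\Lambda^{-3},\qquad\theta=\arcsin\sqrt{\mu/w}.
\end{equation}
Packet $j$ starts on the block $I_j=\{(j-1)w+1,\dots,jw\}$ and is sent to $J_j=I_j+d_j$, where
\begin{equation}
d_j=\lfloor(2\delta-\sqrt2)\,t\rfloor+(j^*-j)w .
\end{equation}
The blocks $J_j$ are disjoint and are ordered according to $j^*$. Since $\delta t=Nw$, we have $d_j/t+\sqrt2\in[\delta,3\delta]$. We let $k_j$ be the solution of $t\,\varepsilon'(k_j)=d_j$ lying within $O(\delta)$ of $k_A$ or $k_B$, according to the type of $j$. On the chain with sites $|x|\le\Lambda^{26}$, define
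\begin{align}
\ket{\rm in}&=\bigotimes_{j}\bigotimes_{x\in I_j}\bigl(\cos\theta\,\up+e^{ik_jx}\sin\theta\,\dn\bigr),\\
\ket{\rm out}&=\bigotimes_{j}\bigotimes_{x\in J_j}\bigl(\cos\theta\,\up+e^{ik_jx-it\varepsilon(k_j)}\sin\theta\,\dn\bigr),
\end{align}
all the other spins being up. Let $\hat M_j$ be the number of magnons in $J_j$.

\begin{prop}\label{P-scat}
With this notation,
\begin{equation}\label{scat}
\Bigl\|\,e^{-itH}\ket{\rm in}-\prod_{{\rm crossings}\ (j,l)}s_l^{\hat M_j\hat M_l}\,\ket{\rm out}\Bigr\|\le C\sqrt{N\mu/\Lambda}.
\end{equation}
\end{prop}

A Bethe vector with $M$ magnons has $M!$ terms, whereas $w$ and $t$ are only polynomial in $M$. We must therefore show that all terms but one are exponentially small. We first work on the infinite chain $\ZZ$.

\subsection{Superpositions of Bethe vectors}

For $\sigma\in S_M$, let $X_\sigma$ be the set of $y\in\ZZ^M$ such that $y_\alpha<y_\beta$ whenever $\sigma(\alpha)<\sigma(\beta)$. Let $\iota_\sigma$ restrict a function on $\ZZ^M$ to $X_\sigma$ and read it as a wave function of the set of magnon positions $\{y_1,\dots,y_M\}$. This map has norm one on $\ell^2(\ZZ^M)$. In coordinate form \cite{Bethe,YY}, the Bethe vectors are
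\begin{equation}
\mathbb B(k)=\sum_{\sigma\in S_M}A_\sigma(k)\,\iota_\sigma e^{ik\cdot y},\qquad A_\sigma(k)=\prod_{\alpha<\beta,\ \sigma(\alpha)>\sigma(\beta)}S(k_\alpha,k_\beta).
\end{equation}
We put $E(k)=\sum_\alpha\varepsilon(k_\alpha)$. A bounded periodic function of the momenta is identified with the corresponding Fourier multiplier on $\ell^2(\ZZ^M)$.

\begin{lemma}\label{L-W}
The bounded operator $\cW=\sum_\sigma\iota_\sigma A_\sigma$ satisfies $e^{-itH}\cW=\cW e^{-itE}$.
\end{lemma}
\prof
A combination $\psi$ of plane waves of energy $E$ solves $H\psi=E\psi$ pointwise provided that $\psi(x,x)+\psi(x+1,x+1)=2\Delta\psi(x,x+1)$ in each pair of consecutive arguments. For $\mathbb B(k)$, the terms of this condition cancel in pairs, because
$D(k_\beta,k_\alpha)+S(k_\alpha,k_\beta)D(k_\alpha,k_\beta)=0$.
Now $\cW\Phi$ is the integral of $\mathbb B(k)$ against the Fourier transform of $\Phi$. Hence $H\cW=\cW E$. All these operators are bounded at fixed $M$, so we can exponentiate.
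\qed

\subsection{A localization lemma}

We smooth functions by repeated averaging. For positive integers $\ell$ and $R$, put
\begin{equation}
K(q)=\prod_{\alpha=1}^M\Bigl(\frac1\ell\sum_{x=0}^{\ell-1}e^{ixq_\alpha}\Bigr)^{R},\qquad\zeta_\alpha=e^{iq_\alpha}-1,\qquad|\zeta|=\max_\alpha|\zeta_\alpha|.
\end{equation}
An operator has \emph{range} $r$ if it is a linear combination of translations by vectors in $[-r,r]^M$.

\begin{lemma}\label{L-loc}
Let $f$ be a periodic function of $q\in\mathbb R^M$ with $|f|\le1$ and $f(0)=1$. Suppose that, where $|\zeta|\le\rho$, it coincides with a function of $\zeta$ that is holomorphic and bounded by $2$ on the complex polydisc $|\zeta|\le\rho$. Put $\lambda=4/(\ell\rho)$. Then $\|(f-1)K\|\le5\lambda$, and $fK$ is within $5\lambda^R$ in norm of an operator of range $R\ell$.
\end{lemma}
\prof
By Cauchy's inequality on complex lines through $0$, the homogeneous part of degree $j$ of the Taylor series of $f$ is bounded by $2(|\zeta|/\rho)^j$ for all $\zeta$. Let $f_p$ be the sum of the parts of degree less than $p$. For real $q$ we have
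\begin{equation}
|f-f_p|\le5\,(2|\zeta|/\rho)^p .
\end{equation}
For $|\zeta|\le\rho/2$ this follows by summing the tail of the series. For $|\zeta|>\rho/2$ it follows by bounding $f$ and $f_p$ separately.

Summing the geometric progression in $K$ gives $|K|\le(2/(\ell|\zeta|))^p$ for $1\le p\le R$. Thus $|(f-f_p)K|\le5\lambda^p$. We take $p=1$ and $p=R$, and note that $f_RK$ has range $R\ell$.
\qed

\subsection{Proof of proposition \ref{P-scat}}

\subsubsection*{The denominators}
We claim that
\begin{equation}\label{Dlow}
|D(k_j,k_l)|=2\Bigl|\cos\frac{k_j+k_l}2-\Delta e^{i(k_j-k_l)/2}\Bigr|\ge c\,\delta\qquad\text{for all }j,l,
\end{equation}
including $j=l$. As $\delta\to0$, the left-hand side tends to $\sqrt2+2\Delta$ for two packets of type $A$, to $2\Delta$ for different types, and to $|\sqrt2-2\Delta|$ for two packets of type $B$. Only the last limit can vanish, and it does so at $\Delta=1/\sqrt2$. But $2\sin k_j\le\sqrt2-\delta$, so every momentum of type $B$ is at most $\pi/4-c\delta$. The cosine in \eqref{Dlow} is then at least $1/\sqrt2+c\delta$, which proves the claim.

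\subsubsection*{Fixed occupation numbers}
Fix $M_1,\dots,M_N$ with $1\le M=\sum_jM_j\le\Lambda$. Let $\Omega\subset X_{\rm id}$ be the set of configurations with $M_j$ magnons in $I_j$ for each $j$. Let $p$ and $d$ be the vectors of length $M$ in which $k_j$, respectively $d_j$, is repeated $M_j$ times. Then $\Omega+d$ lies in a single set $X_\tau$. By \eqref{AB} and \eqref{assum},
\begin{equation}\label{phase}
A_\tau(p)=\prod_{\rm crossings}S(k_j,k_l)^{M_jM_l}=\prod_{\rm crossings}s_l^{M_jM_l}+O(M^2\delta),
\end{equation}
and $M^2\delta\le\Lambda^{-1}$.

We use lemma \ref{L-loc} with
\begin{equation}
\rho=\Lambda^{-13},\qquad\ell=\Lambda^{16},\qquad R=\Lambda,\qquad r=R\ell=\Lambda^{17},\qquad\lambda=4\Lambda^{-3},
\end{equation}
for the functions
\begin{equation}
f^0_\sigma(q)=\frac{A_\sigma(p+q)}{A_\sigma(p)},\qquad f_\sigma(q)=f^0_\sigma(q)\,e^{-it(E(p+q)-E(p))+iq\cdot d}.
\end{equation}
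They are periodic, since $d\in\ZZ^M$, and have modulus one for almost all real $q$. On the polydisc, \eqref{Dlow} shows that each factor of $f_\sigma^0$ is holomorphic and equals $1+O(\rho/\delta)$. Hence $f_\sigma^0=1+O(\Lambda^{-8})$. The exponent in $f_\sigma$ has no linear term, by the choice of $k_j$, so it is $O(tM\rho^2)=O(\Lambda^{-1})$. The hypotheses of the lemma are satisfied.

Let $\Omega^\circ$ consist of the points $y$ such that all lattice points of $y+[-r,r]^M$ lie in $\Omega$. Put
\begin{equation}
F=K\mathbf 1_{\Omega^\circ},\qquad\Phi(y)=e^{ip\cdot y}F(y).
\end{equation}
The function $F$ is supported in $\Omega$ and takes values in $[0,1]$. It equals $1$ when the magnons are more than $4r$ apart and more than $2r$ away from the ends of their blocks. By definition,
\begin{align}
(A_\sigma\Phi)(y)&=A_\sigma(p)\,e^{ip\cdot y}\,(f_\sigma^0K\mathbf 1_{\Omega^\circ})(y),\label{t0}\\
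(A_\sigma e^{-itE}\Phi)(y)&=A_\sigma(p)\,e^{ip\cdot y-itE(p)}\,(f_\sigma K\mathbf 1_{\Omega^\circ})(y-d).\label{tt}
\end{align}
By lemma \ref{L-loc}, the part of \eqref{t0} outside $\Omega$ and the part of \eqref{tt} outside $\Omega+d$ have norms at most $5\lambda^R|\Omega|^{1/2}$. Up to these parts, only $\sigma={\rm id}$ contributes to $\cW\Phi$, and only $\sigma=\tau$ contributes to $\cW e^{-itE}\Phi$. In the latter term, replacing $f_\tau$ by $1$ costs at most $5\lambda|\Omega|^{1/2}$. Lemma \ref{L-W} and \eqref{phase} now give
\begin{equation}\label{sector}
e^{-itH}\iota_{\rm id}\Phi=\prod_{\rm crossings}s_l^{M_jM_l}\ \iota_\tau\bigl(e^{ip\cdot y-itE(p)}F(y-d)\bigr)+\Xi+\Xi',
\end{equation}
where
\begin{equation}
\|\Xi\|\le C\Lambda^{-1}|\Omega|^{1/2},\qquad\|\Xi'\|\le10\,M!\,\lambda^R|\Omega|^{1/2}.
\end{equation}
The vector $\Xi$ is supported on configurations with exactly $M_j$ magnons in each $J_j$. For $M=0$, relation \eqref{sector} holds with $F=1$ and no error.

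\subsubsection*{Summation over the occupation numbers}
We multiply \eqref{sector} by $\Theta_M=(\cos\theta)^{Nw-M}(\sin\theta)^M$ and sum over all $(M_j)$ with $M\le\Lambda$. Note that $\sum\Theta_M^2|\Omega|\le1$. The vectors $\Xi$ are mutually orthogonal, so they contribute $O(\Lambda^{-1})$. The sum has at most $(N+1)^\Lambda\le(2\Lambda)^\Lambda$ terms, so the vectors $\Xi'$ contribute at most
\begin{equation}
10\,(2\Lambda)^\Lambda\,\Lambda!\,(4\Lambda^{-3})^\Lambda\le10\,(8/\Lambda)^\Lambda .
\end{equation}

If we replace $F$ by $\mathbf 1_\Omega$ and drop the restriction $M\le\Lambda$, the main terms become the two vectors in \eqref{scat}. On each side, the squared norm of this change is at most the probability that $M>\Lambda$ or $F\ne1$, when the $Nw$ sites are occupied independently with probability $\mu/w$. By Markov's inequality and a union bound, this probability is at most
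\begin{equation}
\frac{N\mu}\Lambda+C\,\frac{Nr(\mu+\mu^2)}w\le C\,\frac{N\mu}\Lambda .
\end{equation}
This proves \eqref{scat} on $\ZZ$.

\subsubsection*{The finite chain}
In the sectors $M\le\Lambda$, the Hamiltonians of both the finite and the infinite chain satisfy $\|tH\|\le C\Lambda^{25}$. Their powers of order up to $\Lambda^{26}/2$ act identically on $\ket{\rm in}$, since no magnon can reach the boundary. By Taylor's formula the two evolutions of these sectors of $\ket{\rm in}$ differ by at most $(C/\Lambda)^{\Lambda^{26}/2}$. The remaining sectors have norm at most $\sqrt{N\mu/\Lambda}$.
\qed

\section{Measurements on one packet}\label{S-meas}

We rotate the basis of each site about the $z$-axis, so that every spin of $\ket{\rm out}$ in a block $J_j$ is in the state $\chi_0$, where
\begin{equation}
\chi_\kappa=\cos\theta\,\up+e^{i\pi\kappa/2}\sin\theta\,\dn .
\end{equation}
Define $V:\CC^4\to(\CC^2)^{\otimes w}$ by $V\ket\kappa=\chi_\kappa^{\otimes w}$ for $\kappa\in\ZZ_4$. For distinct $\kappa,\kappa'\in\ZZ_4$ we have $|\langle\chi_\kappa|\chi_{\kappa'}\rangle|^2\le1-2\sin^2\theta\cos^2\theta$. Hence
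\begin{equation}\label{iso}
V^\dagger V=1+O(e^{-\mu/2}).
\end{equation}
Let $\hat\nu$ be the operator on $\CC^4$ with eigenvalue $\nu\in\{0,1,2,3\}$ on
\begin{equation}\label{Fourier}
\ket{\widetilde\nu}=\frac12\sum_{\kappa\in\ZZ_4}i^{-\kappa\nu}\ket\kappa .
\end{equation}
Then $i^{\hat\nu}\ket\kappa=\ket{\kappa+1}$, so $Vi^{\hat\nu}=i^{\hat M_j}V$ on the block $J_j$. The phases in \eqref{scat} depend only on the $\hat M_j$ modulo $4$. The second vector in \eqref{scat} is therefore exactly $V^{\otimes N}\ket\Gamma$, with
\begin{equation}\label{Gamma}
\ket\Gamma=\prod_{{\rm crossings}\ (j,l)}s_l^{\hat\nu_j\hat\nu_l}\,\ket0^{\otimes N}.
\end{equation}

Write $\kappa=2a+b$ with $a,b\in\{0,1\}$. We need three measurements on $\CC^4$. Each is given by a list of covectors $\bra\xi$, one for each outcome, with $\sum\ket\xi\bra\xi=1$:
\begin{equation}\label{three}
\begin{array}{lll}
({\rm I}):&\bra\kappa,&\text{outcome }\kappa\in\ZZ_4;\\[1mm]
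({\rm E}_\varphi):&\bigl(\bra{2a}\pm e^{i\varphi}\bra{2a+1}\bigr)/\sqrt2,&\text{outcome }(a,\pm);\\[1mm]
({\rm R}):&\bigl(\bra{2a}+\omega^g\bra{2a+1}\bigr)/\sqrt8,&\text{outcome }(a,g),\ g\in\ZZ_8 .
\end{array}
\end{equation}
Two orthogonal states can always be distinguished by adaptive local measurements \cite{WSHV}. This suggests that $({\rm E}_\varphi)$ can be performed spin by spin. We give explicit procedures for all three measurements.

\begin{lemma}\label{L-meas}
Let $\mu$ be an integer multiple of $\sqrt2\,\pi$. For each measurement in \eqref{three}, one can measure the spins of a block one at a time and report an outcome $\xi$ so that the corresponding projectors $\Pi_\xi$ satisfy
\begin{equation}\label{povm}
V^\dagger\Pi_\xi V=\ket\xi\bra\xi+O(\mu^{-1/2}).
\end{equation}
The procedures for $({\rm I})$ and $({\rm R})$ are non-adaptive.
\end{lemma}
\prof
Put $u_\kappa=\omega^{2\kappa-1}$. Then $u_{2a+1}=\overline{u_{2a}}$, and both have real part $(-1)^a/\sqrt2$. Note that $w\ge\mu^3$.

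\smallskip
\emph{Measurement $({\rm I})$.} Measure the first half of the block in the basis $(\up\pm\omega\dn)/\sqrt2$. On $\chi_\kappa$ the amplitudes are
\begin{equation}\label{homo}
(\cos\theta\pm u_\kappa\sin\theta)/\sqrt2,
\end{equation}
so the mean of the sign is $(-1)^a\sin(2\theta)/\sqrt2$. By Hoeffding's inequality, a majority vote finds $a$ with error probability at most $e^{-\mu/4}$. On the second half, the basis $(\up\pm\omega^3\dn)/\sqrt2$ separates $\kappa\in\{1,2\}$ from $\kappa\in\{0,3\}$ in the same way. This determines $\kappa$, and \eqref{povm} follows from
\begin{equation}\label{CS}
|\bra\kappa V^\dagger\Pi_\xi V\ket{\kappa'}|\le\|\Pi_\xi V\ket\kappa\|\ \|\Pi_\xi V\ket{\kappa'}\| .
\end{equation}

For the other two measurements, let $\bra o$ be the product covector of a complete string of one-spin outcomes, and put
$\varrho(o)=\bra oV\ket{2a+1}/\bra oV\ket{2a}$.
We will obtain the following two properties, in each of the states $V\ket{2a}$ and $V\ket{2a+1}$.
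\begin{itemize}
\item[(1)] Outside a common set of strings of probability $O(1/\mu)$, the reported $a$ is correct and $\varrho(o)$ is within $O(1/\mu)$ of the reported number $\pm e^{i\varphi}$ or $\omega^g$.
\item[(2)] The reported sign, or the reported $g$, is uniformly distributed up to $O(1/\mu)$.
\end{itemize}
For an outcome $\xi$ with first component $a$, these give the four entries of \eqref{povm} with indices in $\{2a,2a+1\}$. The other entries are $O(\mu^{-1/2})$ by \eqref{CS}.

\smallskip
\emph{Measurement $({\rm E}_\varphi)$.} Find $a$ from the first half of the block as above. The amplitudes \eqref{homo} for $2a$ and $2a+1$ are complex conjugate, so this half contributes a known phase to $\varrho$. Choose an orthonormal one-spin basis $\phi_0,\phi_1$ such that
\begin{equation}
\chi_{2a}=\cos\gamma\,\phi_0+\sin\gamma\,\phi_1,\qquad\chi_{2a+1}=e^{i\vartheta}(\cos\gamma\,\phi_0-\sin\gamma\,\phi_1),
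\end{equation}
with $0<\gamma<\pi/4$. Here $\sin^22\gamma=2\sin^2\theta\cos^2\theta$, so $\gamma^2$ is of order $\mu/w$. The factors $e^{i\vartheta}$ of the second half contribute another known phase, which we include from the start.

Measure the next spins in the basis $(\phi_0\pm i\phi_1)/\sqrt2$. In both states the two outcomes are equally likely, and they multiply $\varrho$ by $e^{\pm2i\gamma}$. The accumulated phase thus performs a simple random walk with step $2\gamma$. Stop as soon as it is within $\gamma$ of $\varphi+\pi\ZZ$. The walk cannot jump over this set, so the mean stopping time is $O(\gamma^{-2})=O(w/\mu)$. By Markov's inequality, it exceeds $w/2$ with probability $O(1/\mu)$.

Measure the remaining spins in the basis $\phi_0,\phi_1$. This only multiplies $\varrho$ by known signs. We end with $\varrho=\pm e^{i\varphi}+O(\gamma)$, and we report this sign. Property (1) follows. Moreover, the mean of $\varrho$ in the state $V\ket{2a}$, taken over the good strings, is $\bra{2a}V^\dagger V\ket{2a+1}+O(1/\mu)$ by the Cauchy--Schwarz inequality. Together with \eqref{iso}, this gives (2).

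\smallskip
\emph{Measurement $({\rm R})$.} Measure every spin in the basis formed by $\chi_{1/2}$ and $-\sin\theta\,\up+\omega\cos\theta\,\dn$. The amplitudes on $\chi_\kappa$ are
\begin{equation}
\cos^2\theta+u_\kappa\sin^2\theta\qquad\text{and}\qquad(u_\kappa-1)\sin\theta\cos\theta .
\end{equation}
The number $Y$ of outcomes of the second kind is binomial, with mean $\mu\cos^2\theta\,(2-(-1)^a\sqrt2)$. By Chebyshev's inequality it is within $\mu/10$ of its mean, except with probability $O(1/\mu)$. Comparison of $Y$ with $2\mu$ then gives $a$.

An outcome of the second kind multiplies $\varrho$ by $-u_{2a+1}$, a primitive eighth root of unity. An outcome of the first kind multiplies it by a phase of argument $(-1)^a\sqrt2\,\mu/w+O(\mu^2/w^2)$. Since $\sqrt2\,\mu\in2\pi\ZZ$, we obtain
\begin{equation}
\varrho=(-u_{2a+1})^Y+O(\mu^2/w)
\end{equation}
on the good strings. We report the $g$ for which $\omega^g=(-u_{2a+1})^Y$, and (1) follows. The nontrivial Fourier coefficients of the distribution of $Y$ modulo $8$ are $O(e^{-c\mu})$, which gives (2).
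\qed

\begin{prop}\label{P-sim}
Let $0<\eta<1$. There are $\mu$ and $\Lambda=O(N^3/\eta^4)$ with the following property. Any scheme that measures each factor of $\ket\Gamma$ once, in a fixed order and by measurements from \eqref{three} chosen in polynomial time, is reproduced within distance $\eta$ by an experiment with initial state $\ket{\rm in}$. If the scheme is non-adaptive and uses only $({\rm I})$ and $({\rm R})$, the experiment is non-adaptive.
\end{prop}
\prof
Apply the procedures of lemma \ref{L-meas} to the blocks $J_j$, and ignore the outcomes on the other sites. By proposition \ref{P-scat}, replacing the state by $V^{\otimes N}\ket\Gamma$ costs $O(\sqrt{N\mu/\Lambda})$. Next replace $V$ by the isometry $V(V^\dagger V)^{-1/2}$. For $\mu\ge N$, this costs $O(Ne^{-\mu/2})$ and preserves \eqref{povm}.

Each procedure now induces a measurement on $\CC^4$ with at most $16$ outcomes, whose elements are within $O(\mu^{-1/2})$ of the ideal ones. A measured block is never used again. Replacing these measurements by the ideal ones, one block at a time, therefore costs $O(N\mu^{-1/2})$ in total. It remains to take $\mu$ of order $(N/\eta)^2$ and $\Lambda$ of order $N\mu/\eta^2$, with large enough constants.
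\qed

\section{Encoding of an arbitrary graph}\label{S-graph}

We now choose the types and the permutation. Some packets will serve as counters for the others. Coherent pulses are used in a similar way in optical parity gates \cite{NM}, and charge measurements are known to make free fermions universal \cite{BDEK}. Here the counters are themselves magnons of the chain.

\subsection{The arrangement of the packets}

Let $G=(\cV,\cE)$ be a graph. We introduce a packet $v$ for each vertex, and a packet $(v,e)$ for each edge $e$ and each end $v$ of $e$. These packets have type $A$ and are called \emph{carriers}. The \emph{star} of a vertex $v$ consists of the carrier $v$ and all the carriers $(v,e)$. The \emph{pair} of an edge $e=\{v,v'\}$ consists of $(v,e)$ and $(v',e)$. All the other packets are called \emph{probes}.

\smallskip\noindent\emph{Initial order.} List the carriers star by star. After each carrier, insert a probe of type $A$. At the end of each star, insert also a probe of type $B$. These are the \emph{left probes}. To the right of all these packets, place one probe of type $B$ for each edge, in some order of the edges. These are the \emph{right probes}.

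\smallskip\noindent\emph{Final order.} First come the left probes, in their initial order. Next come the carriers $v\in\cV$. Finally, for each edge in turn, come its right probe and then its pair.

\smallskip
No two probes cross. A left probe crosses exactly the carriers that are initially on its left. The right probe of $e$ crosses exactly the pairs of $e$ and of the later edges. In every crossing $(j,l)$ the packet $j$ is a carrier, so \eqref{assum} holds. The number of packets is $N=3|\cV|+5|\cE|$.

In the pair of each edge $e$, select one carrier and denote it simply by $e$. Call the other one \emph{spare}.

\begin{prop}\label{P-graph}
Apply the measurement $({\rm I})$ to all probes and all spare carriers of $\ket\Gamma$. Write each remaining factor as two qubits, $\ket{2a+b}=\ket a\ket b$. Then the $a$-qubits are in a product state, decoupled from the $b$-qubits. Up to a phase, the $b$-qubits are in the state
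\begin{equation}\label{Ising}
2^{-|\cV|/2}\sum_{z\in\{0,1\}^\cV}\ \bigotimes_{j\in\cV\cup\cE}i^{-\nu^0_jb_j}\ket{b_j},\qquad b_v=z_v,\qquad b_e=z_v\oplus z_{v'}\oplus\beta_e,
\end{equation}
where $e=\{v,v'\}$. The numbers $\nu_j^0\in\ZZ_4$ and $\beta_e\in\{0,1\}$ can be computed from the outcomes in polynomial time.
\end{prop}
\prof
Expand the carriers in the basis \eqref{Fourier}, using $\ket0=\frac12\sum_\nu\ket{\widetilde\nu}$. Fix the values $\nu_j$ of all carriers. By \eqref{Gamma}, a probe is then in the basis state $\ket{\sum\nu_j}$ if it has type $B$, and $\ket{2\sum\nu_j}$ if it has type $A$. The sum runs over the carriers that it crosses.

Take differences of the outcomes of consecutive probes of the same kind. We see that measuring the probes reveals precisely the parity of each $\nu_j$, together with the sum of the $\nu_j$ modulo $4$ over each star and over each pair. The assignments compatible with the outcomes are thus
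\begin{equation}
\nu=\nu^0+2h,\qquad h\in\cZ,
\end{equation}
where $\cZ$ is the space of binary vectors with even sum on every star and on every pair. A particular solution $\nu^0$ is found by linear algebra modulo $2$.

The crossings between carriers contribute signs $(-1)^{\nu_j\nu_l}$. These depend only on the parities, so they are the same for all $h$. The state of the carriers is therefore proportional to
\begin{equation}
\sum_{h\in\cZ}\sum_{\kappa}i^{-\kappa\cdot(\nu^0+2h)}\ket\kappa
=|\cZ|\,\Bigl(\sum_a(-1)^{a\cdot\nu^0}\ket a\Bigr)\otimes\Bigl(\sum_{b\in\cZ^\perp}i^{-b\cdot\nu^0}\ket b\Bigr).
\end{equation}
The space $\cZ^\perp$ is spanned by the indicator vectors of the stars and of the pairs. Its elements are
\begin{equation}
b_v=z_v,\qquad b_{(v,e)}=z_v\oplus z_e,\qquad z\in\{0,1\}^{\cV\cup\cE},
\end{equation}
and each occurs once. If the spare carrier of $e$ is $(v,e)$, its measurement gives $\beta_e=z_v\oplus z_e$. This fixes $z_e$ in terms of $z_v$, and we obtain \eqref{Ising}.
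\qed

Up to known one-qubit operations, \eqref{Ising} is the state used by Van den Nest, D\"ur and Briegel to represent Ising partition functions \cite{VDB}.

\subsection{Proof of theorem \ref{T-main}(i)}

The graph state of $G$ is
\begin{equation}
\ket G=2^{-|\cV|/2}\sum_{z}\prod_{\{v,v'\}\in\cE}(-1)^{z_vz_{v'}}\ket z .
\end{equation}
We use measurement-based computation \cite{RB} in the form proved by Broadbent, Fitzsimons and Kashefi \cite[Theorem 1 and its proof]{BFK}. For each circuit size there is a graph $G$ of polynomial size, the brickwork graph, with the following property. The output distribution of any circuit of that size is obtained by measuring the qubits of $\ket G$ in a fixed order, in bases $(\ket0\pm e^{i\varphi}\ket1)/\sqrt2$. The angles and the output are computed in polynomial time from the circuit and the earlier outcomes.

Apply proposition \ref{P-graph} to this graph. Then measure each carrier $e$ by $({\rm E}_\varphi)$ with $e^{i\varphi}=i^{1+\nu_e^0}$. In \eqref{Ising}, this replaces the factor of $e$ by a constant times $(\pm i)^{b_e}$. For either value of $\beta_e$, this is a constant times
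\begin{equation}
(\pm i)^{z_v\oplus z_{v'}}=(\pm i)^{z_v}(\pm i)^{z_{v'}}(-1)^{z_vz_{v'}},
\end{equation}
with a known sign. The $b$-qubits of the carriers $v\in\cV$ are thus left in the state $\ket G$, up to known one-qubit gates ${\rm diag}(1,i^{k})$. These gates only shift the measurement angles. So the brickwork computation can be carried out with the measurements $({\rm E}_\varphi)$.

Proposition \ref{P-sim} turns this scheme into an experiment with $L=2\Lambda^{26}+1$ and $t\le\Lambda^{24}$. Its length, time and initial state depend only on $G$ and $\eta$.
\qed

\subsection{Proof of theorem \ref{T-main}(ii)}

Measure the probes and the spare carriers by $({\rm I})$, and the other carriers by $({\rm R})$. This scheme is non-adaptive. Condition on the outcomes of $({\rm I})$ and sum over the outcomes $a$. By \eqref{three} and \eqref{Ising}, the remaining outcomes $g'\in\ZZ_8^{\cV\cup\cE}$ have probability
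\begin{equation}
8^{-Q}\,2^{-|\cV|}\,\Bigl|\sum_z\prod_{j\in\cV\cup\cE}\omega^{(g'_j-2\nu_j^0)b_j}\Bigr|^2 .
\end{equation}
We output $g_v=g'_v-2\nu_v^0$ and $g_e=(-1)^{\beta_e}(g'_e-2\nu_e^0)$. This is a bijection, and it turns the sum over $z$ into $Z_G(g)$ up to a phase. The output therefore has distribution $p_G$, whatever the outcomes of $({\rm I})$. Proposition \ref{P-sim} completes the proof.
\qed

\section{Correlation functions}\label{S-corr}

\subsection{From correlation functions to samples}

We use the sampling method of Bravyi, Gosset and Liu \cite{BGL}. Suppose that we hold a sample of the $\sigma^z$-measurement of all the spins in some state, and that a unitary is applied to one or two sites. The marginal distribution of the other sites does not change. We can therefore update the sample by redrawing the affected spins from their new conditional distribution. This requires the probabilities of at most four complete configurations.

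An adaptive measurement is a sequence of such steps. Each change of basis is a one-site unitary, chosen according to spins that will not be redrawn. The probabilities needed are of the form \eqref{corr}. Hence, if \eqref{corr} is efficiently computable, a $\sigma^z$-sample of $e^{-itH}\ket\Psi$ can be converted in polynomial time into a sample of any adaptive experiment on this state.

The updates are stochastic maps, so they do not increase an error in the initial sample. An absolute error $2^{-q}$ in the probabilities costs $O(2^{L-q})$ per step, so polynomially many digits suffice.

\subsection{Proof of corollary \ref{C-main}}

(a) The product of phases in \eqref{scat} is diagonal in the $\sigma^z$-basis. Thus the $\sigma^z$-distribution of $e^{-itH}\ket{\rm in}$ is within $O(\sqrt{N\mu/\Lambda})$ of that of the product state $\ket{\rm out}$, which is easy to sample. If \eqref{corr} is efficiently computable, the method above simulates the experiments of theorem \ref{T-main}(i) with any small constant error. It then simulates every quantum circuit in classical polynomial time.

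(b) We follow the argument of \cite{BMS}. Let $G$ be a complete graph and take $\eta=10^{-4}$ in theorem \ref{T-main}(ii). The assumed simulation samples from a distribution $p'$ with $\sum_g|p'(g)-p_G(g)|\le1/192$. By Markov's inequality, $|p'(g)-p_G(g)|\le8^{-Q}/8$ for all but a fraction $1/24$ of the $g$.

For uniform $g$, the mean of $|Z_G|^2$ is $2^{|\cV|}$, and the mean of $|Z_G|^4$ is at most $3\cdot4^{|\cV|}$ \cite{BMS}. By the Paley--Zygmund inequality, $p_G(g)\ge8^{-Q}/2$ for at least a fraction $1/12$ of the $g$. So $p'(g)$ approximates $p_G(g)$ with relative error $1/4$ on at least a fraction $1/24$.

Stockmeyer's theorem \cite{St} allows a randomized algorithm with an $\mathsf{NP}$ oracle to approximate $p'(g)$ with inverse polynomial relative error. The conjecture then gives $\mathsf P^{\#\mathsf P}\subset\mathsf{BPP}^{\mathsf{NP}}$, and the collapse follows from Toda's theorem.
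\qed

\subsection{$\gl(1|1)$ case: proof of proposition \ref{P-free}}\label{S-free}

For $\gl(1|1)$, regard $e_2$ as a magnon and let $\hat n_x$ be its occupation number. Then
\begin{equation}
P_{x,x+1}-1=\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+-\hat n_x-\hat n_{x+1}.
\end{equation}
After the Jordan--Wigner transformation, both free Hamiltonians have the form $\sum h_{xy}c_x^\dagger c_y$. Thus $e^{-itH}$ is the second quantization of an $L\times L$ unitary matrix. Let $\mathcal U$ be any such operator. It fixes the vacuum and acts linearly on the $c_x^\dagger$ by conjugation.

A product state can be written as
\begin{equation}
\ket\Psi=(\psi_1^\uparrow+\psi_1^\downarrow c_1^\dagger)\cdots(\psi_L^\uparrow+\psi_L^\downarrow c_L^\dagger)\ket{\rm vac}.
\end{equation}
Add a mode $c_0$ and put $\gamma_0=c_0+c_0^\dagger$. The operators $i\gamma_0c_x$ and $i\gamma_0c_x^\dagger$ satisfy the same anticommutation relations and vacuum conditions as $c_x$ and $c_x^\dagger$. We may therefore substitute them in $\bra{\Psi'}\mathcal U\ket\Psi$. Each factor becomes a product of two linear forms,
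\begin{equation}
\psi_x^\uparrow+i\psi_x^\downarrow\gamma_0c_x^\dagger=\gamma_0\,(\psi_x^\uparrow\gamma_0+i\psi_x^\downarrow c_x^\dagger).
\end{equation}
By Wick's theorem, $\bra{\Psi'}\mathcal U\ket\Psi$ is a Pfaffian of order $4L$. Hence \eqref{corr} is efficiently computable.

Any $L\times L$ unitary matrix is a product of $O(L^2)$ unitaries acting on two adjacent coordinates. This writes $e^{-itH}$ as a product of gates on adjacent spins, and every partial product is an operator of the type $\mathcal U$. Starting from a $\sigma^z$-sample of $\ket\Psi$, we update it through these gates and then through the adaptive changes of basis. All the probabilities needed are squared moduli of Pfaffians.
\qed

\end{document}
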